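\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\loc}[1]{\xrightarrow{\ #1\ }}
\title[Whitehead doubles of alternating knots]{Khovanov concordance invariants of Whitehead doubles of alternating knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{57K10, 57K18}
\keywords{Concordance, Khovanov homology, Rasmussen invariants, Whitehead doubles, alternating knots}
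\begin{document}
\begin{abstract}
We compute the Rasmussen invariants, in every characteristic, of all twisted Whitehead doubles of all alternating knots. They depend only on the twisting and the signature. For doubles of two-stranded torus knots we compute the full integral concordance class of the universal Khovanov complex. This proves a conjecture of Lewark.
\end{abstract}
\maketitle

\section{Introduction}
Twisted Whitehead doubles are the standard test for concordance invariants from knot homologies. They gave the first knots on which Rasmussen's invariant differs from $2\tau$~\cite{HO}, and they separate the Rasmussen invariants $s_c$ of different characteristics~$c$~\cite{LZ,Sch}. Write $W^+_t(K)$ for the positively clasped $t$-twisted double of~$K$. By Livingston and Naik~\cite{LN}, there is an integer $\vartheta_c(K)$ such that
\[
s_c(W^+_t(K))=2\ \text{ for } t<\vartheta_c(K),\qquad s_c(W^+_t(K))=0\ \text{ for } t\ge\vartheta_c(K).
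\]
Hedden showed that the corresponding jump of $\tau$ occurs at $2\tau(K)$~\cite{Hed}. No such formula holds for~$s_2$: Lewark and Zibrowius proved that $\vartheta_2$ is a concordance homomorphism independent of $s_2$~\cite{LZ}. The known values of $\vartheta_c$ come essentially from computer calculations. They have been conjectural even for the torus knots $T_{2,2n+1}$, the companions that Hedden and Ording considered in 2005.

Our first result covers all alternating companions. The signature is normalised by $\sigma(T_{2,3})=-2$.

\begin{theorem}\label{thm:alt}
For every alternating knot $K$,
\[
\vartheta_2(K)=-2\sigma(K)\qquad\text{and}\qquad \vartheta_c(K)=-\tfrac32\sigma(K)\quad\text{for all } c\neq2 .
\]
\end{theorem}

So for alternating companions the jumps of $\tau$, $s_0$ and $s_2$ occur in the ratio $2:3:4$. Negative clasps follow by mirroring. Combining Theorem~\ref{thm:alt} with \cite[Theorem~1.1]{LZ} gives $s_2(P(K))=s_2(P_{2\sigma(K)}(U))$ for every alternating $K$ and every pattern $P$ of wrapping number two and winding number zero. Here $P_t$ is $P$ with $t$ full twists added. For the computations and conjectures that preceded Theorem~\ref{thm:alt}, see \cite[Section~6]{LZ} and \cite[Section~6]{Sch}.

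The two formulas are shadows of one integral phenomenon. Let $C(K)$ be the reduced universal Khovanov complex over $\Z[G]$, where $G$ has quantum degree~$-2$. A \emph{$Z$-isomorphism} is a homogeneous chain map that induces an isomorphism on homology after setting $G=1$. Two complexes are identified if there are $Z$-isomorphisms of degree zero in both directions. Lewark~\cite{Lew} showed that the class $S(K)$ of $C(K)$ is a concordance homomorphism that determines all $s_c$. A closely related homomorphism is due to Dunfield, Lipshitz and Sch\"utz~\cite{DLS}; see also~\cite{Lip}. For $r\ge0$ let
\[
\Sigma_{(r)}=\bigl[\,q^2\Z[G]\oplus\Z[G]\xrightarrow{\ (r,\;G)\ }q^2\Z[G]\,\bigr],
\]
in homological degrees $0$ and~$1$. Thus $\Sigma_{(0)}$ is equivalent to $q^2\Z[G]$, and $\Sigma_{(1)}$ represents the trivial class.

\begin{theorem}\label{thm:torus}
For $n\ge1$ and $t\in\Z$, the class $S(W^+_t(T_{2,2n+1}))$ is represented by
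\[
\begin{cases}
q^2\Z[G] & \text{if } t<3n,\\
\Sigma_{(2^{4n-t})} & \text{if } 3n\le t<4n,\\
\Z[G] & \text{if } t\ge4n .
\end{cases}
\]
\end{theorem}

The case $t=3n$ is \cite[Conjecture~1.3]{Lew}, which refines \cite[Conjecture~6.1]{Sch} and had been checked by computer for $n\le12$. Hence the conditional parts of \cite[Theorem~1.4]{Lew} now hold.

\begin{corollary}
The knots $W^+_{3n}(T_{2,2n+1})$, $n\ge1$, have the same Rasmussen invariants, but their images under $S$ are linearly independent. Adding suitable knots with trivial $S$ turns them into a basis of a $\Z^{\oplus\infty}$ subgroup of topologically slice concordance classes.
\end{corollary}

The proofs use no computer calculation. When a band is attached to a knot, four strands of the $2$-cable run along it. We cut these strands with Rozansky's projector~\cite{Roz}, as is done for links in $S^1\times S^2$ in \cite{Wil,MMSW}. This removes all knotting of the band. The arc algebra on four points is, up to a parity grading, a commutative complete intersection. So Tate's construction~\cite{Tate} gives a small model of the projector, with divided powers. In this model the obstruction to comparing two cables is an explicit product $\gamma_1\gamma_2^{(j)}$. A crosscap and a handle then each require one short calculation.

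We do not determine the full class $S(W_t^+(K))$ for general alternating~$K$, and we do not address Lewark's question about the isomorphism type of the target group.

\subsection*{Structure of the paper}
Section~\ref{sec:cables} reduces both theorems to the existence of certain maps between cables. Section~\ref{sec:bands} turns band moves into algebra. Sections~\ref{sec:crosscap} and~\ref{sec:handle} treat a crosscap and a handle. Theorem~\ref{thm:torus} is proved in Section~\ref{sec:torus}, and Theorem~\ref{thm:alt} in Section~\ref{sec:alt}.

\section{Cables and local maps}\label{sec:cables}
We use Bar-Natan's complexes of dotted cobordisms~\cite{BN}. Except in Lemma~\ref{lem:wh} we set $G=0$. So dots square to zero, a tube is the sum of the dots at its feet, and moving a dot across a crossing changes its sign up to homotopy. A tangle and its complex have the same name, and $XY$ is $X$ stacked on top of~$Y$. An element in homological degree $-k$ has \emph{depth}~$k$. Quantum shifts are usually suppressed. The coefficient ring $\Bbbk$ is $\Z$, $\Z/r$ or a field.

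For a knot $K$, the \emph{cable} $T_K^t$ is the four-ended tangle obtained by cutting $K$ open and doubling it with framing~$t$. It is oriented as the boundary of a ribbon, and all complexes are normalised by this orientation. Put $I=T_U^0$ and $F=T_U^1$, and let $e$ be the other crossingless four-ended tangle. Then $T_K^tF\simeq FT_K^t\simeq T_K^{t+1}$.

Unless stated otherwise, we work in the \emph{reduced} category, in which the dot at the top left endpoint is zero~\cite{KWZ}. Its morphisms are generated by the two saddles between $I$ and~$e$. Both are called~$s$, and $s^3=0$. The complexes $X_I=\Hom(I,X)$ and $X_e=\Hom(e,X)$ are the reduced Khovanov complexes of the two closures of~$X$. For $j\geq 1$,
\begin{equation}\label{eq:F}
F^j\simeq\bigl[\,I\xrightarrow{s}e\xrightarrow{s^2}e\xrightarrow{s^2}\cdots\xrightarrow{s^2}e\,\bigr],
\end{equation}
with $2j$ copies of $e$, the last at depth zero. If $X$ is a cable, then $X_e$ is the complex of an unknot, so $H(X_e)\cong\Bbbk$.

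\begin{definition}
For cables $X,Y$ and $v\in\Bbbk$, we write $X\loc{v}Y$ \emph{over} $\Bbbk$ if there is a reduced morphism of bidegree zero that induces $\pm v$ on $H(X_e)\to H(Y_e)$. We call $\pm v$ its \emph{value}.
\end{definition}

Values multiply under composition. They are preserved by stacking a cable at the bottom; in particular we may shift both framings by the same amount. The saddle on the last term of \eqref{eq:F} gives $F\loc1I$, so $T_K^{t+1}\loc1T_K^t$. Mirroring dualises complexes, so $I\loc vT_K^t$ if and only if $T_{\bar K}^{-t}\loc vI$, where $\bar K$ is the mirror image.

Let $P=[\,\cdots\xrightarrow{s^2}e\xrightarrow{s^2}e\,]$. A morphism $P\to X$ is a \emph{tower}: a sequence $g_k\in X_e$ with $dg_0=0$ and $dg_k=s^2g_{k-1}$. Each $sg_k\in X_I$ is a cycle. The following is immediate from~\eqref{eq:F}.

\begin{lemma}\label{lem:tower}
If $sg_{2j-1}$ is a boundary, then there is a morphism $F^j\to X$ that restricts to $g_0$ on the last term.\qed
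\end{lemma}

\begin{lemma}\label{lem:wh}
Let $W=W^+_t(K)$ and $r\ge0$, and let $\F$ be a field of characteristic~$c$.
\begin{enumerate}
\item[(i)] If $I\loc1T_K^{t+1}$ over $\Z/r$, there is a $Z$-isomorphism $\Sigma_{(r)}\to C(W)$ of degree zero.
\item[(ii)] If $T_K^t\loc rI$ over $\Z$, there is a $Z$-isomorphism $C(W)\to\Sigma_{(r)}$ of degree zero.
\item[(iii)] Let $0\neq v\in\F$. If $I\loc vT_K^{t+1}$ over $\F$, then $s_c(W)=2$. If $T_K^t\loc vI$ over $\F$, then $s_c(W)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The knot $W$ is $T_K^t$ closed off by a clasp. Over $\Z[G]$ the clasp has the complex $[\,qI\to q^3I\xrightarrow{s}q^4e\,]$, starting in degree zero. Its first map is the difference of the dots on the two strands, which is annihilated by saddles. So the saddles into and out of the first term are chain maps. After closing with $T_K^t$ they become maps
\[
z\colon\Z[G]\to C(W),\qquad f\colon C(W)\to q^2\Z[G]
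\]
of degree zero. The composite is induced by a genus one cobordism of the unknot, so $z$ and $f$ are $Z$-isomorphisms.

Let $\bar z$ be the homology class of $z$ modulo $G$, and $\bar f$ the cohomology class of $f$ modulo~$G$. A morphism of cables of value $v$ induces a map between the clasp closures. This map sends $\bar z$ to $\pm v\bar z$ and pulls $\bar f$ back to $\pm v\bar f$. The clasp closures of $F^{-1}$ and $I$ are the right-handed trefoil and the unknot. For degree reasons, $\bar z=0$ for the former and $\bar f=0$ for the latter.

(i) We get $\bar z=0$ modulo $r$. So $z=rz_1+Gz_2+db$ for some chains, where we take $z_1=0$ if $r=0$. Since $dz=0$, there is a cycle $w$ with $dz_2=rw$ and $dz_1=-Gw$. Send the three generators of $\Sigma_{(r)}$ to $z_2$, $-z_1$ and~$w$. This chain map takes the generating cycle $(G,-r)$ to $z-db$.

(ii) We get $r\bar f=0$, so $rf=Gf'+hd$ for some maps $f'$ and~$h$. Then $(f,-f')$ in degree zero and $h$ in degree one form a chain map $C(W)\to\Sigma_{(r)}$. It is a $Z$-isomorphism because its first component is~$f$.

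(iii) The maps $z$ and $f$ show $0\le s_c(W)\le2$. Over $\F$, the two hypotheses make $z$ and $f$, respectively, divisible by $G$ up to homotopy.
\end{proof}

\section{Cutting bands open}\label{sec:bands}
\subsection*{Holes}
A \emph{hole} in a diagram is a deleted disc with four endpoints, numbered consecutively. It can be filled with the matchings $a=(12)(34)$ and $b=(14)(23)$. We associate with the diagram the direct sum of the complexes of all its fillings. For each hole, the saddles $s\colon a\leftrightarrow b$ and the dots $x,x'$ at the endpoints $1,3$ act on this sum. They commute, and satisfy $s^2=x+x'$ and $sx=sx'$. So we get a module over
\[
\Lambda=\Z[x,s]/(x^2,\ s^3-2xs),
\]
split into two summands that are exchanged by~$s$. Such modules are the same as modules over Khovanov's arc algebra on four points~\cite{Kho}. Let $\rho=\sigma_1\sigma_2\sigma_3$, a braid on four strands.

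\begin{lemma}\label{lem:slide}
The following moves preserve the quasi-isomorphism type of the module of a diagram with holes.
\begin{enumerate}
\item[(i)] Moving a hole across two parallel strands that pass over, or under, all four of its strands.
\item[(ii)] Deleting a braid $\rho^{4k+2}$ next to a hole and exchanging the actions of $x$ and~$x'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Enclose the hole and the relevant crossings in a disc. Its contents define a complex of bimodules, projective over the arc algebra of the boundary of the disc. Both fillings are isotopic to crossingless matchings $a_0$ and~$b_0$. So the homology is concentrated in degree zero, where it is the projective module of $a_0\oplus b_0$.

Each strand leaving the hole meets an even number of crossings. Hence $x$ and $x'$ act on homology as the dots at the points where their strands leave the disc. For degree reasons, $s$ acts by integer multiples $k,k'$ of the two saddles between $a_0$ and~$b_0$. The relation $s^2=x+x'$ forces $kk'=1$. Changing the sign of $b_0$ if necessary, we have $k=k'=1$.

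Truncation now connects the complex to the crossingless bimodule by quasi-isomorphisms. All complexes involved are projective over the outer arc algebra. Gluing in the rest of the diagram is a tensor product over that algebra~\cite{Kho}, so it preserves these quasi-isomorphisms.
\end{proof}

\subsection*{The projector}
Write $x,s$ and $\bar x,\bar s$ for the variables of the two factors of $\Lambda\otimes\Lambda$. Let $\cR$ be obtained from $\Lambda\otimes\Lambda$ by adjoining exterior variables $\epsilon,\delta$ of depth one and divided power variables $\theta,\tau$ of depth two, with
\begin{equation}\label{eq:R}
\begin{aligned}
d\epsilon&=\bar x-x, & d\theta&=(x+\bar x)\epsilon,\\
d\delta&=\bar s-s, & d\tau&=(s^2+s\bar s+\bar s^2-2\bar x)\delta-2s\epsilon .
\end{aligned}
\end{equation}
The relations of $\Lambda$ give $d^2=0$. We write $y^{(j)}=y^j/j!$ for divided powers, with $y^{(j)}=0$ for $j<0$.

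These formulas also define a complex $\bP$ of tangles with four top and four bottom endpoints. For each monomial in $\epsilon,\delta,\theta,\tau$, it has a term $S\bar S'$ for two of the pairs $S,S'\in\{a,b\}$. These are the pairs with $S=S'$ if the total exponent of $\delta$ and $\tau$ is even, and those with $S\ne S'$ if it is odd. Here $\bar S'$ is the reflection of $S'$, and barred variables act on it. Saddles on the terms $a\bar a$ and $b\bar b$ of depth zero define a chain map from $\bP$ to the identity braid. (This is Rozansky's projector, but we never use that it is a resolution.)

Cutting four parallel strands of a diagram creates two holes, and so a $\Lambda\otimes\Lambda$-module. Inserting $\bP$ gives the even part of the tensor product of this module with~$\cR$. The result depends only on the quasi-isomorphism type of the module, since $\bP$ is a bounded above complex of projectives. The same holds for subcomplexes and quotients spanned by terms of~$\bP$. The even part is a direct summand and contains all elements below, so we ignore the parity.

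An \emph{edge} from $y$ to $y'$ is a pair $(\eta,\zeta)$ of depths one and two with $d\eta=y'-y$ and $d\zeta=(y+y')\eta$. Its reverse is $(-\eta,-\zeta)$. Consecutive edges compose to the edge
\begin{equation}\label{eq:compose}
(\eta_1+\eta_2,\ \zeta_1+\zeta_2-\eta_1\eta_2).
\end{equation}
Put $\lambda=(s+\bar s)\delta$. Direct differentiation shows that
\begin{equation}\label{eq:edges}
(\epsilon,\ \theta)\qquad\text{and}\qquad(\lambda-\epsilon,\ \theta+s\tau-\lambda\epsilon)
\end{equation}
are edges from $x$ to $\bar x$ and from $x'$ to $\bar x'$, respectively.

\subsection*{Band moves}
Let $K'$ be a knot obtained from $K$ by surgery along $r$ disjoint bands, not necessarily compatible with the orientation. A thin annulus along $K$ together with the bands is a surface bounded by $K$ and~$K'$. Let $t$ and $t'$ be the framings it induces on them. If the surface is orientable, then $t=t'$.

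Cut $K$ open and draw the surface flat, with all bands attached on the left of~$K$. The only exception is that each orientation-reversing band contains an odd number $2k+1$ of half twists. This gives a diagram of $T_{K'}^{t'}$ with four parallel strands along each band, in which such a twist region becomes $\rho^{4k+2}$.

Let $M$ be the module of the trivial cable with $2r$ holes in a row, one for each foot of a band, in the order of the feet along~$K$. Filling a hole with $a$ inserts~$e$, and filling it with $b$ inserts~$I$. Call the saddles $s_1,\dots,s_{2r}$. The two feet of each band give $M$ an action of $\Lambda\otimes\Lambda$, twisted as in Lemma~\ref{lem:slide}(ii) if the band reverses orientation. Put
\[
X=\cR^{\otimes r}\otimes M,\qquad \cA=X_I ,
\]
with the tensor product taken over these actions.

When all holes are filled with $a$, the cable falls into $2r+1$ segments, with dots $x_0=0,x_1,\dots,x_{2r}$ from top to bottom. Let $\one$ be the undotted generator for this filling, in $M_e$ or in~$M_I$. The saddle of the outer boundary takes the former to the latter, and $x_{2r}\one=0$ in~$M_I$. On the submodule generated by $\one$ we have
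\begin{equation}\label{eq:rel}
x_i^2=0,\qquad s_i^2=x_{i-1}+x_i,\qquad s_ix_{i-1}=s_ix_i .
\end{equation}
Let $\omega\in M_I$ be the undotted generator when all holes are filled with~$b$. Then
\begin{equation}\label{eq:omega}
s_i\omega=\prod\nolimits_{j\neq i}s_j\cdot\one .
\end{equation}

The knot $K'$ passes from segment to segment along the sides of the bands. Each passage corresponds to one of the edges \eqref{eq:edges} or its reverse. Composing them in order gives a pair $(\gamma_1,\gamma_2)$ which, applied to $\one$, is an edge from $0$ to~$x_{2r}$. Set
\[
\gamma_{2j+1}=\gamma_1\gamma_2^{(j)}\one\in\cA .
\]

\begin{proposition}\label{prop:band}
If $v\gamma_{2j-1}$ is a boundary in $\cA\otimes\Bbbk$, then $T_K^{t+j}\loc vT_{K'}^{t'}$ over~$\Bbbk$. The same conclusion holds when $K$ is the unknot and $v\gamma_{2j-1}$ becomes a boundary in $(T_{K'}^{t'})_I\otimes\Bbbk$ under the map constructed in the proof.
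\end{proposition}
\begin{proof}
Insert $\bP$ in each band. The resulting complex maps to $T_{K'}^{t'}$. Slide the holes back along the bands, and then along $K$ to its top end. Every crossing met on the way is with pairs of parallel strands. So by Reidemeister moves and Lemma~\ref{lem:slide}, the complex is equivalent to $XT_K^t$. We obtain a morphism
\[
\pi\colon XT_K^t\to T_{K'}^{t'} .
\]

In the closure by $e$, the element $\one$ is the top generator of the homology of an unlink. The map $\pi$ joins the components of this unlink by $2r$ saddles to form an unknot. Births followed by these saddles make up a concordance, so $\pi(\one)$ generates $H((T_{K'}^{t'})_e)$.

In $X_e$ the dot $x_{2r}$ acts as the square $s^2$ of the outer saddle. Therefore
\[
g_{2i}=\gamma_2^{(i)}\one,\qquad g_{2i+1}=\gamma_1\gamma_2^{(i)}\one
\]
is a tower, with $g_0=\one$ and $sg_{2j-1}=\gamma_{2j-1}$. Lemma~\ref{lem:tower}, applied to $vg_k$, gives a morphism $F^j\to X$. Stack $T_K^t$ below it and compose with~$\pi$. For the second statement, apply $\pi$ to the tower first.
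\end{proof}

\section{A crosscap}\label{sec:crosscap}
Suppose there is a single band and that it reverses orientation. Take $s=s_1$ and $\bar s=s_2$. The module $M_I$ has the basis $s^k\one$, $s^k\omega$ for $0\le k\le2$, and
\[
x=0,\qquad \bar x=s^2=\bar s^2,\qquad s^3=0,\qquad \bar s\one=s\omega,\qquad \bar s\omega=s\one .
\]
The knot $K'$ runs through the two edges \eqref{eq:edges} in order. So \eqref{eq:compose} gives
\[
\gamma_1=\lambda,\qquad \gamma_2=2\theta+s\tau .
\]
Put $m=\one+\omega$. Then $\bar sm=sm$ and $\lambda\one=s\delta m$. On multiples of $m$ the differential is
\[
d\epsilon=s^2,\qquad d\theta=s^2\epsilon,\qquad d\delta=0,\qquad d\tau=s^2\delta-2s\epsilon .
\]
Define cycles of depths $2j+1$ and $2j+3$ by
\[
y_j=s\delta\theta^{(j)}m,\qquad Y_j=s\epsilon\tau\theta^{(j)}m .
\]

\begin{lemma}\label{lem:mob}
In $H(\cA)$ we have $[\gamma_{2j+1}]=2^j[y_j]$ and $4[Y_j]=0$.
\end{lemma}
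\begin{proof}
For $j\ge1$, the relation $s^3=0$ gives $\gamma_{2j+1}=2^jy_j+2^{j-1}s^2\delta\tau\theta^{(j-1)}m$. Both claims now follow from
\begin{align*}
d(\delta\epsilon\tau\theta^{(j)}m)&=-s^2\delta\tau\theta^{(j)}m,\\
d(\tau^{(2)}\theta^{(j)}m)&=s^2\delta\tau\theta^{(j)}m-2Y_j+s^2\epsilon\tau^{(2)}\theta^{(j-1)}m,\\
d(s\tau^{(3)}\theta^{(j-1)}m)&=-2s^2\epsilon\tau^{(2)}\theta^{(j-1)}m.\qedhere
\end{align*}
\end{proof}

Together with Proposition~\ref{prop:band}, this proves the following.

\begin{proposition}\label{prop:crosscap}
Let the knot $K'$ arise from $K$ by one orientation-reversing band move, with induced framings $t$ and~$t'$. Then $T_K^{t+j+1}\loc1T_{K'}^{t'}$ over $\Z/2^j$, for all $j\ge1$.\qed
\end{proposition}

\section{A handle}\label{sec:handle}
\begin{proposition}\label{prop:handle}
If the knot $K'$ arises from $K$ by $2g$ oriented band moves, then $T_K^{3g}\loc{2^g}T_{K'}^0$ over~$\Z$.
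\end{proposition}
\begin{proof}
We may assume that the bands are disjoint and attached to~$K$. Since $K'$ is connected, two of them have interleaved feet if $g>0$. Surgery along these two gives a knot. By induction it suffices to treat two interleaved bands. By Proposition~\ref{prop:band}, we must show that $2\gamma_5$ is a boundary.

Let band $A$ join holes $1$ and $3$, and let band $B$ join holes $4$ and~$2$. Number the strands so that, on the submodule generated by $\one\in M_I$,
\[
(x,s,\bar x,\bar s)=(0,s_1,x_3,s_3)\ \text{ for }A,\qquad (x,s,\bar x,\bar s)=(0,s_4,x_1,s_2)\ \text{ for }B .
\]
We omit $\one$ from the notation and use \eqref{eq:rel} with $x_0=x_4=0$.

The knot $K'$ visits the segments in the order $0,3,2,1,4$. It uses the first edge of~$A$, the second edge of~$B$, the reversed second edge of~$A$, and the reversed first edge of~$B$. Put
\[
\alpha=s_1\tau_A,\qquad \beta=s_4\tau_B,\qquad Q=2\epsilon_A\epsilon_B-\lambda_A\lambda_B ,
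\]
and for either band put $\kappa=\lambda-2\epsilon$ and $\nu=\delta\tau$. Then \eqref{eq:compose} gives
\[
\gamma_1=\kappa_B-\kappa_A,\qquad \gamma_2=\beta-\alpha+Q ,
\]
and both are cycles. Since $\gamma_1Q^{(2)}=0$,
\[
\gamma_5=\gamma_1\bigl(x_1\tau_A^{(2)}+x_3\tau_B^{(2)}-\alpha\beta+Q(\beta-\alpha)\bigr).
\]
From \eqref{eq:R} we get
\[
d\tau_A^{(2)}=\alpha\kappa_A+(x_2-x_3)\nu_A,\qquad d\tau_B^{(2)}=\beta\kappa_B+(x_2-x_1)\nu_B .
\]
Set $Q_A=Q+\epsilon_B\gamma_1$ and $Q_B=Q+\epsilon_A\gamma_1$, and
\[
\Pi=\tau_A^{(2)}(\beta+Q_A)-s_1\tau_A^{(3)}+\tau_B^{(2)}(Q_B-\alpha)+s_4\tau_B^{(3)} .
\]
Using $d\gamma_1=d\gamma_2=0$, we find
\[
d\Pi=(d\tau_A^{(2)})(\beta+Q_A)+(d\tau_B^{(2)})(Q_B-\alpha)+\gamma_1\bigl(x_1\tau_A^{(2)}+x_3\tau_B^{(2)}\bigr).
\]
The terms in $\alpha\beta$ cancel in $\gamma_5-d\Pi$. For the other terms, use the exterior algebra identities
\begin{align*}
\gamma_1Q+\kappa_AQ_A&=-\lambda_A\epsilon_B\lambda_B, & \nu_AQ_A&=\nu_A\epsilon_B\lambda_B,\\
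\gamma_1Q-\kappa_BQ_B&=-\lambda_B\epsilon_A\lambda_A, & \nu_BQ_B&=-\nu_B\epsilon_A\lambda_A ,
\end{align*}
together with $x_3\beta=x_1\alpha=0$. They give $\gamma_5-d\Pi=\Xi_A-\Xi_B$, where
\begin{align*}
\Xi_A&=\nu_A\bigl((x_1-x_2+x_3+s_1s_3)\,\epsilon_B\lambda_B-x_2\beta\bigr),\\
\Xi_B&=\nu_B\bigl((x_1-x_2+x_3+s_2s_4)\,\epsilon_A\lambda_A-x_2\alpha\bigr).
\end{align*}

Now consider the element
\[
h=x_2-x_1-x_3-s_1s_3-s_2s_4-\omega\in M_I .
\]
By \eqref{eq:rel} and \eqref{eq:omega},
\begin{align*}
(s_3-s_1)h&=-2x_2s_1, & s_1h&=-(x_1-x_2+x_3+s_2s_4)(s_1+s_3),\\
(s_2-s_4)h&=-2x_2s_4, & s_4h&=-(x_1-x_2+x_3+s_1s_3)(s_2+s_4).
\end{align*}
In $\cR$ we have $d\nu=(\bar s-s)\tau+2s\delta\epsilon$. Hence $d(\nu_A\nu_Bh)=2\Xi_B-2\Xi_A$, and so
\[
2\gamma_5=d(2\Pi-\nu_A\nu_Bh).\qedhere
\]
\end{proof}

\section{Two-stranded torus knots}\label{sec:torus}
Write $K_n=T_{2,2n+1}$. This knot arises from the unknot by one band with $2n+1$ half twists, with framings $t=0$ and $t'=4n+2$. The cable $T_{K_n}^{4n+2}$ is the braid $\rho^{4n+2}$ with its last two strands closed up. Proposition~\ref{prop:crosscap} gives
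\begin{equation}\label{eq:lower}
I\loc1T_{K_n}^{4n+1-j}\quad\text{over }\Z/2^j\qquad(j\ge1).
\end{equation}
So far the number of twists in the band has played no role. It enters through the next proposition.

\begin{proposition}\label{prop:cutoff}
For $n\ge1$ we have $I\loc1T_{K_n}^{3n}$ over~$\Z$.
\end{proposition}
\begin{proof}
Let $L=(T_{K_n}^{4n+2})_I$. By Proposition~\ref{prop:band} with $j=n+2$, it suffices to show that $\gamma_{2n+3}$ vanishes in~$H(L)$.

The cycles $y_{n+1}$ and $Y_n$ have depth $2n+3$. They lie in the subcomplex $\cA'\subset\cA$ spanned by the monomials $\mu\,\epsilon^i\theta^{(j)}$ with $\mu\in\{1,\delta,\tau\}$. We will factor $H(\cA')\to H(L)$ through the homology of a complex~$\cE$, and show that $Y_n$ generates this homology at depth $2n+3$. Then $y_{n+1}$ is a multiple of $Y_n$ in $H(L)$. Since $n\ge1$, Lemma~\ref{lem:mob} gives $[\gamma_{2n+3}]=2^{n+1}[y_{n+1}]=0$ there.

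\emph{Step 1: the complex $\cE$.}
Let $c_a$ and $c_b$ be the crossingless tangles with two bottom and four top endpoints, with a cup at $(34)$ and at $(23)$, respectively. They are related by saddles~$s$, and $S\bar S'=c_S\,e\,\bar c_{S'}$. Form a complex $E$ with the terms $c_S\bar c_{S'}$, indexed by $\mu\in\{1,\delta,\tau\}$ with the same parity rule as in~$\bP$. Its differential is
\[
d\delta=\bar s-s,\qquad d\tau=(s^2+s\bar s+\bar s^2-2\bar u)\delta .
\]
Here $u$ and $\bar u$ are the dots on the second through strands of $c_S$ and $\bar c_{S'}$. They agree in~$E$, and $s^3=2us$, so $d^2=0$.

Map the part of $\bP$ spanned by the $\mu\,\epsilon^i\theta^{(j)}$ to~$E$. On the terms $\mu$ use the saddle $e\to I$, and send all terms containing $\epsilon$ or $\theta$ to zero. This is a chain map, and the map to the identity braid factors through it. Let $\cE$ be the reduced complex of the closure of $E\rho^{4n+2}$.

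\emph{Step 2: the homology of $\cE$.}
The terms of $\cE$ are the closures of the four-ended tangles $D_{SS'}=\bar c_{S'}\,\rho^{4n+2}\,c_S$. The base point is on the first through strand of~$c_S$, and we regard that end as the top end. The braid $\rho^4$ is the full twist, and it slides through $c_S$ to become~$F$. Pulling the cup and the cap through the remaining $\rho^2$ gives
\[
D_{aa}\simeq D_{bb}\simeq e,\qquad D_{ab}\simeq F^n,\qquad D_{ba}\simeq F^{n+1}.
\]
In $D_{ba}$ the cup of $c_b$ and the cap of $\bar c_a$ both lie on the strand with the base point.

By \eqref{eq:F}, the homology of $(F^k)_I$ is $\Z$ at the depths $0,\dots,2k-2$ and $2k$, and zero otherwise. So the subcomplex of $\cE$ formed by the terms with $\mu=1$ and by $\delta D_{ab}$ has no homology at depth greater than $2n+1$. The quotient is $Z_I$, where $Z$ is the complex of four-ended tangles
\[
Z=\bigl[\,\tau D_{ab}\oplus\tau D_{ba}\xrightarrow{(\psi,\ \phi)}\delta D_{ba}\,\bigr],\qquad \psi=s\bar s,\quad \phi=s^2+\bar s^2-2\bar u .
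\]
Hence $\cE$ and $Z_I$ have the same homology at depth $2n+3$. The two $\tau$-terms contribute nothing there, so this group is cyclic. To show that $Y_n$ generates it, it suffices to show that $Y_n$ is non-zero in $H(Z_I\otimes\F)$ for every prime field~$\F$.

\emph{Step 3: the maps $\phi$ and $\psi$.}
The map $\phi$ is the sum of the dots on the cup and the cap, plus $u-\bar u$. The first two dots slide to the base point. The dots $u$ and $\bar u$ lie on one strand and are separated by an even number of crossings. So $\phi\simeq0$ in the reduced category.

In the unreduced category, cancel $F^n$ to view $\psi$ as a morphism $I\to F$ of quantum degree~$-2$. It must be $k$ times the saddle into the last term of~$F$, for some integer~$k$. After closing with~$e$, that saddle becomes multiplication by $2x$. By Lemma~\ref{lem:slide}(ii), $\psi$ becomes $s\bar s$ acting on the crossingless module, which is also $\pm2x$. So $k=\pm1$.

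The composite $F\loc1I\xrightarrow{\psi}F$ is therefore $\pm s^2$ on the last term of $[\,I\to e\to e\,]$, and zero on the others. It is not null-homotopic over~$\F$. Indeed, a null-homotopy would be a unit from the last term to the middle one, hence a non-zero saddle from the middle term to~$I$. That leaves a non-zero multiple of $s^2$ on~$I$.

\emph{Step 4: $Y_n$ is non-zero.}
The quotient of $\cA'$ that corresponds to $Z$ is obtained by closing $Z$ with the complex
\[
P^+=\bigl[\,\cdots\xrightarrow{\bar x-x}e\xrightarrow{\bar x+x}e\xrightarrow{\bar x-x}e\,\bigr],
\]
whose terms are indexed by the monomials $\epsilon^i\theta^{(j)}$. The map to $Z_I$ is induced by the saddle $P^+\to I$.

By Lemma~\ref{lem:slide}(ii), $Z_e$ is quasi-isomorphic to the span of $\tau s\one$, $\tau s\omega$ and $\delta s\one$, with zero differential and zero action of the dots. So $ZP^+$ is equivalent to a sum of three shifted copies of~$P$. The element $\tau sm$ selects a tower $g_k$ in~$Z$. For this tower, $sg_{2n+1}$ is the image of $\pm Y_n$, and $g_0$ projects to a generator for each of $\tau D_{ab}$ and $\tau D_{ba}$.

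Suppose that $Y_n$ vanishes over~$\F$. Lemma~\ref{lem:tower} then gives a morphism $F^{n+1}\to Z$ whose components in $\tau D_{ab}\simeq F^n$ and $\tau D_{ba}\simeq F^{n+1}$ have value~$\pm1$. By \eqref{eq:F}, a morphism $F\to I$ of bidegree zero is determined by its value. The composite of the two components with $(\psi,\phi)$ must be null-homotopic. This contradicts Step~3.
\end{proof}

\begin{lemma}\label{lem:twist}
For $n\ge1$ we have $T_{K_n}^{4n+2}\loc1T_{K_{n-1}}^{4n-2}$ over~$\Z$.
\end{lemma}
\begin{proof}
We use the following result of Rozansky~\cite{Roz}; see also \cite{Wil,MMSW}. The full twist $\rho^4$ is homotopy equivalent to a complex in non-positive degrees whose terms in degrees $0$ and $-1$ are sums of shifted tangles~$S\bar S'$.

The argument of Lemma~\ref{lem:slide} shows that the bimodule of $\rho^4$ is quasi-isomorphic to that of the identity braid. Morphisms out of $S\bar S'$ are the same as bimodule maps. So this quasi-isomorphism comes from a chain map from $\rho^4$ to the identity braid. That map becomes an equivalence after stacking with~$a\bar a$. By the proof of Proposition~\ref{prop:band}, the term $a\bar a$ carries the generator of the closure by~$e$. So the induced map of cables has value~$\pm1$.
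\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:torus}]
Let $0\le j\le n$ and $t=4n-j$. The unknot arises from $K_j$ by $2j$ oriented band moves. So Lemma~\ref{lem:twist} and Proposition~\ref{prop:handle} give
\[
T_{K_n}^{4n-j}\loc1T_{K_j}^{3j}\loc{2^j}I .
\]
Lemma~\ref{lem:wh}(ii) yields a $Z$-isomorphism $C(W^+_t(K_n))\to\Sigma_{(2^j)}$. One in the other direction comes from \eqref{eq:lower} and Lemma~\ref{lem:wh}(i), whose hypothesis is vacuous for $j=0$.

For $t>4n$ we have $T_{K_n}^t\loc1T_{K_n}^{4n}\loc1I$, and we apply Lemma~\ref{lem:wh} with $r=1$. For $t<3n$, Proposition~\ref{prop:cutoff} gives $I\loc1T_{K_n}^{t+1}$ over~$\Z$, and we apply Lemma~\ref{lem:wh} with $r=0$.
\end{proof}

\section{Alternating knots}\label{sec:alt}
In characteristic two we use a definite checkerboard surface, as Ozsv\'ath, Stipsicz and Szab\'o do for unoriented knot Floer homology~\cite{OSS}. In the other characteristics we use the following variant of the squeezing argument of Feller, Lewark and Lobb~\cite{FLL}.

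\begin{lemma}\label{lem:squeeze}
Let $K$ be alternating with $\sigma(K)=-2n$. For some $N\ge1$, the knot $K$ arises from $K_N$ by $2(N-n)$ oriented band moves.
\end{lemma}
\begin{proof}
Take the Seifert surface of an alternating diagram. Let $b_+$ and $b_-$ be the first Betti numbers of the positive and negative parts of its Seifert graph. All edges in one block of that graph have the same sign, and $2n=b_+-b_-$~\cite{Mur}.

Cut $b_-$ of the negative bands, so that the remaining ones become nugatory. The positive crossings at any Seifert circle all lie on the same side of it. So the resulting link is a connected sum of positive special alternating links. It bounds the surface of a connected plane bipartite graph with first Betti number~$b_+$. This surface has a disc for each vertex and a positively half-twisted band for each edge. We may assume that there is at least one edge.

If the graph has more than two vertices, then some vertex has two consecutive edges leading to distinct neighbours. These neighbours have the same colour and lie on a common face. Joining their discs by a flat band in that face merges the two vertices, and is an oriented band move. Repeat this until two vertices remain. Then add parallel edges until their number is $2N+1$ for some $N\ge1$. The boundary is now~$K_N$.

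Each added band raised the first Betti number by one. So the total number of moves is $b_-+(2N-b_+)=2(N-n)$. Reverse them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alt}]
Let $\sigma(K)=-2n$, and let $\F$ be a field of characteristic~$c$. Put $\vartheta=4n$ if $c=2$, and $\vartheta=3n$ otherwise. We claim that $I\loc vT_K^{\vartheta}$ over $\F$ for some $v\ne0$.

For $c\neq2$, Proposition~\ref{prop:cutoff}, Lemma~\ref{lem:squeeze} and Proposition~\ref{prop:handle} give
\[
I\loc1T_{K_N}^{3N}\loc{2^{N-n}}T_K^{3n}.
\]

For $c=2$, take the checkerboard surface of $K$ whose Gordon--Litherland form is positive definite. Let $b$ be its first Betti number and $\ell$ its boundary framing. The Gordon--Litherland formula~\cite{GL} reads $\sigma(K)=b-\ell/2$, so $\ell-2b=4n$. A boundary sum with a small M\"obius band of framing $2$ preserves $\ell-2b$. So we may assume that the surface is non-orientable.

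Abstractly, the surface is then a boundary sum of $b$ M\"obius bands. So it is built from a disc by $b$ orientation-reversing band moves, each producing a knot. Applying Proposition~\ref{prop:crosscap} with $j=1$ to each move gives $F^{2b}\loc1T_K^{\ell}$ over~$\F$. That is, $I\loc1T_K^{4n}$, which proves the claim.

The mirror image $\bar K$ is alternating, with the opposite signature. The claim for $\bar K$ gives $T_K^\vartheta\loc{v'}I$ over $\F$ for some $v'\ne0$. Since $T_K^{t+1}\loc1T_K^t$ for all~$t$, Lemma~\ref{lem:wh}(iii) shows that $s_c(W^+_t(K))$ is $2$ for $t<\vartheta$ and $0$ for $t\ge\vartheta$.
\end{proof}

\end{document}
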